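# Proof of the generalized intermittency scenario in the Rössler dynamical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved, without computer assistance, that the Rössler system undergoes "chaos–chaos" transitions through generalized intermittency when its parameter $m$ is large and its parameter $e$ is small. On both sides of a transition there are positive-measure sets of parameters with chaotic attractors carrying SRB measures. A $p$-band attractor is replaced by a much larger one, on which typical trajectories alternate forever between laminar and turbulent phases. At distance $\varepsilon$ from the transition, the mean laminar duration is asymptotic to $C\varepsilon^{-1/2}$ and the mean turbulent duration has order $\log(1/\varepsilon)$. The maximal Lyapunov exponent has the same limit on both sides. The main tool is a general theorem on the convergence of SRB measures in a one-dimensional limit.

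## Introduction

Generalized intermittency is a route from one chaotic attractor to a larger one [1]. After the transition, a trajectory alternates between two phases. In the coarse-grained laminar phase it moves chaotically where the old attractor used to be, and in the turbulent phase it visits remote regions. Horchakov and Shvets [2] found this scenario numerically in the Rössler system [3].

For maps, such behavior is known as crisis-induced intermittency. Grebogi, Ott, Romeiras and Yorke [4] gave a heuristic theory of its scaling laws, with exponent $1/2$ in dimension one. Homburg and Young [5] proved asymptotic formulas for the frequency of bursts in families of unimodal maps.

For the Rössler system, computer-assisted proofs give symbolic dynamics [6] and period doubling [7]. Recently Caby [8], also with computer assistance, obtained Sinai–Ruelle–Bowen (SRB) measures for a positive-measure set of parameters near the classical ones. These measures live on small attractors born at a homoclinic tangency. None of these works treats generalized intermittency, and we know of no earlier proof of it for this system.

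## Objective and Methodology of the Study

Our aim is to prove that the scenario observed in [2] occurs in the Rössler system, and to find its quantitative laws for infinite-time averages along typical trajectories.

An SRB measure $\nu$ is an invariant probability measure with a positive Lyapunov exponent $\lambda(\nu)$ and absolutely continuous conditional measures on unstable manifolds. Its *basin* consists of the points whose time averages converge to $\nu$. For an ergodic SRB measure of an area-contracting surface map, the basin has positive area.

We reduce the Poincaré map to a perturbation of an explicit interval map and then use the following result.

**Theorem WY** (Wang and Young [9], Theorems 1, 2(1), 3(1) and 8 of the arXiv version). *Let $I$ be a compact interval. Let $T_{a,b}(s,u)=(F(s,u,a),0)+O(b)$ be embeddings of a neighborhood of $I\times\{0\}$, bounded in $C^3$ as functions of $(s,u,a)$, with the error measured in $C^2$. Suppose that $g=F(\cdot,0,a_*)$ maps $I$ into its interior and that:*

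- *(W1) $g$ has negative Schwarzian derivative, only repelling cycles, and nondegenerate critical points whose forward orbits stay away from the critical set;*
- *(W2) at $a=a_*$, each critical value and its continuation (the point with the same itinerary) have different derivatives in $a$;*
- *(W3) $\partial_uF\ne0$ at the critical points.*

*Then there is $\chi>0$, determined by the family, with the following property. Every neighborhood of $a_*$ contains, for all small $b$, a positive-measure set of $a$ for which $T_{a,b}$ has an SRB measure and*

$$\text{every orbit of period } n \text{ has a multiplier of modulus at least } \exp(\chi n).\tag{P}$$

This statement does not say how the SRB measure is distributed, so it does not give the durations of the phases. Even for interval maps, physical measures can depend discontinuously on the map [10]. Continuity is known within the Benedicks–Carleson parameters of the Hénon family [11].

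Theorem 2 below shows that (P) forces convergence to the one-dimensional measure. Its proof borrows the idea of times of bounded geometry from Burguet's use of Yomdin's method [12], and the idea of finite-time stable curves from Benedicks and Carleson [13]. Standard facts on interval maps are taken from [14].

## Rössler System

We use the parameter names of [2] and Rössler's original signs:

$$\dot x_1=-x_2-x_3,\qquad \dot x_2=x_1+ex_2,\qquad \dot x_3=f+x_3(x_1-m).\tag{1}$$

Fix any $f>0$, for example $f=0.2$. For large $m$ define $L$, $\theta\in(0,\pi/2)$, $R$ and $Z$ by

$$L=\tfrac12\log\frac{m}{4\pi f},\qquad m(\tan\theta-\theta)=L,\qquad R=\frac m{\cos\theta},\qquad Z=\sqrt{\frac f{2\theta}}.$$

Thus $\theta\sim(3L/m)^{1/3}$. Introduce the bifurcation parameter $\mu$, and coordinates $(s,u)$ on the secant half-plane $x_2=0$, $x_1>0$, by

$$e=\frac{\mu}{2\pi m\theta},\qquad x_1=R+\frac{s}{2\theta},\qquad x_3=Z\exp(s/2+u).$$

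Let $T=T_{\mu,m}$ be the Poincaré map in these coordinates. Its SRB measures give SRB measures of the flow by suspension.

For each large integer $p$, Lemma 1 below provides a value $\mu_*$ and, for $\mu$ near $\mu_*$, a union $\mathcal L_\mu$ of $p$ disjoint intervals, called the bands. Put $\mathcal L_*=\mathcal L_{\mu_*}$, and let $I_*$ be its convex hull.

A *laminar phase* is a maximal run of returns with $s\in\mathcal L_\mu$. A *turbulent phase* is a maximal run with $s\notin\mathcal L_\mu$. Durations are counted in returns. A *mean duration* is any limit point of the average duration of the first $n$ phases of one kind. Sets converge in the Hausdorff metric.

**Theorem 1.** *Let $f>0$ and let $p$ be sufficiently large. There are $C_*,\lambda_*>0$ and an absolutely continuous probability measure $\rho_*$ with support $\mathcal L_*$ such that the following holds. For every $k$ and all $m\ge m_k$ there are sets of positive Lebesgue measure*

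$$E^-_{k,m}\subset(\mu_*-1/k,\mu_*),\qquad E^+_{k,m}\subset(\mu_*,\mu_*+1/k)$$

*on which $T$ has an ergodic SRB measure $\nu$. As $k\to\infty$, uniformly in $m\ge m_k$ and $\mu\in E^\pm_{k,m}$:*

*(a) On $E^-_{k,m}$, the measure $\nu$ lies in a trapping region made of $p$ cyclically permuted pieces, and $\operatorname{supp}\nu\to\mathcal L_*\times\{0\}$.*

*(b) On $E^+_{k,m}$, $\operatorname{supp}\nu\to I_*\times\{0\}$.*

*(c) On both sides, $\nu\to\rho_*\times\delta_0$ weakly and $\lambda(\nu)\to\lambda_*$.*

*(d) On $E^+_{k,m}$, every trajectory in the basin of $\nu$ has infinitely many phases of each kind. Their mean durations satisfy*

$$\tau_{\rm lam}=\frac{C_*+o(1)}{\sqrt{\mu-\mu_*}},\qquad \tau_{\rm turb}\asymp\log\frac1{\mu-\mu_*}.$$

*The transition is also abrupt at fixed $m$, in the following sense.*

*(e) Let $\Omega_\mu$ be the closure of the unstable manifold of the period-$p$ saddle cycle inside the bands. For each $\eta>0$ there is an arbitrarily short interval around $\mu_*$ on which, for all large $m$, every $\Omega_\mu$ is $\eta$-close either to $\mathcal L_*\times\{0\}$ or to $I_*\times\{0\}$. The first case holds at the left endpoint and the second at the right endpoint. In particular, $\Omega_\mu$ jumps.*

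Since $\mu_*\to\infty$ as $p\to\infty$, the theorem gives infinitely many different transitions.

### The Poincaré map

**Proposition 1.** *On every bounded set of $(s,u,\mu)\in\mathbb C^3$, the map $T$ extends holomorphically for large $m$, and*

$$T(s,u)\to\bigl(s+\mu-\exp(s+u),\,0\bigr)$$

*uniformly as $m\to\infty$. The return time tends to $2\pi$.*

*Proof.* All estimates are uniform on the bounded set, and time is real until the last step. Put $\sigma=(m\theta)^{-1/2}$ and $\Phi(t)=R\sin t-mt$. Then

$$\sigma/\theta\to0,\qquad \theta^2\sqrt m\to0,\qquad Z=\sqrt{2\pi}\,f\sigma\exp L,\qquad 2\theta\sigma Z\exp L=(2\pi)^{-1/2}.$$

We have $\Phi'=R(\cos t-\cos\theta)$, $\Phi(\theta)=L$, and $\Phi\le-\pi m$ on $[\pi,2\pi]$. Hence, for some $c>0$,

$$\Phi(\theta+\sigma v)-L\le-cv^2\quad\text{whenever }0\le\theta+\sigma v\le2\pi.\tag{2}$$

For bounded $v$, the left side tends to $-v^2/2$.

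Write $x_1=R\cos t+\xi$ and $x_2=R\sin t+\eta$, and put $E(t)=\Phi(t)+\int_0^t\xi$. Then

$$\dot\xi=-\eta-x_3,\qquad \dot\eta=\xi+e(\eta+R\sin t),$$

and $x_3=z_1+z_2$, where

$$z_1=x_3(0)\exp E(t),\qquad z_2=f\int_0^t\exp\bigl(E(t)-E(t')\bigr)\,dt'.$$

Let $[0,t_1]\subset[0,2\pi]$ be the maximal interval on which $\theta\int_0^t|x_3|\le1+|\exp(s+u)|$. On it, Gronwall's inequality gives $\xi,\eta=O(1/\theta)$.

To estimate $z_2$, put $w=t-t'$. Then $\Phi(t)-\Phi(t')\le2\Phi(w/2)$. By (2), $\operatorname{Re}(E(t)-E(t'))\le0$ when $w\ge C\theta$, for a large constant $C$. When $w<C\theta$, the interval $[t',t]$ meets at most one of the two intervals $[0,\theta]$ and $[2\pi-\theta,2\pi]$ on which $\Phi$ increases. The real part is then at most $L+O(1)$. Therefore

$$z_2=O(1+\theta\exp L)=O(\theta\sqrt m)=o(1/\theta).$$

For $z_1$, inequality (2) gives $\theta\sigma|z_1(\theta+\sigma v)|\le C\exp(-cv^2/2)$. Consequently, for $t=\theta+\sigma v\le t_1$ with $v$ bounded,

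$$\int_0^t\xi=\frac{st}{2\theta}-\int_0^t(t-t')(\eta+x_3)\,dt'=\frac s2+O(\theta+\sigma/\theta).$$

It follows that

$$2\theta\sigma z_1(\theta+\sigma v)=(2\pi)^{-1/2}\exp(s+u-v^2/2)+o(1).$$

By dominated convergence, $\theta\int_0^{t_1}|x_3|\le\frac12|\exp(s+u)|+o(1)$. Hence $t_1=2\pi$, and $2\theta\int_0^{2\pi}x_3\cos t\,dt\to\exp(s+u)$.

Now integrate the identity

$$(\xi\cos t+\eta\sin t)^{\boldsymbol\cdot}=-x_3\cos t+e(\eta+R\sin t)\sin t.$$

This gives $2\theta\xi(2\pi)\to s':=s+\mu-\exp(s+u)$.

The value $z_1(2\pi)$ is smaller than any power of $1/m$, while

$$z_2(2\pi)=f\int_0^{2\pi}\exp\Bigl(\Phi(w)+\int_{2\pi-w}^{2\pi}\xi\Bigr)dw.$$

Near $t=2\pi$ we have $\dot\xi=O(1/\theta)$. So the inner integral tends to $s'/2$ for $w=\theta+\sigma v$ with $v$ bounded. By (2), $x_3(2\pi)=Z\exp(s'/2+o(1))$.

Finally, $x_2(2\pi)=O(1/\theta)$. On a complex disc $|t-2\pi|\le C/(m\theta)$, system (1) gives $\dot x_2=R(1+o(1))$, while $\theta x_1$ and $\log x_3$ change by $o(1)$. For large $C$, Rouché's theorem gives a unique zero of $x_2$ in this disc, depending holomorphically on the data. For real data this is the first return. It is transversal, so $T$ is an embedding. ∎

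### The limiting interval map

Put $g(s)=g_\mu(s)=s+\mu-\exp s$. This is the Ricker map in a logarithmic coordinate. Its only critical point is a nondegenerate maximum at $0$, and its fixed point is $\log\mu$. Its Schwarzian derivative is

$$-\frac{\exp s+\frac12\exp 2s}{(1-\exp s)^2}<0.$$

Write $G=g^p$ and $c_j=g^j(0)$. For $s\ne0$, let $\hat s$ be the other point with $g(\hat s)=g(s)$.

We say that a map of $I$ into its interior has property **(E)** if there is a nondegenerate interval $I_0$ such that all sufficiently high iterates of each nondegenerate interval $Y\subset I$ equal $I_0$.

**Lemma 1.** *For each large $p$ there is $\mu_*$ with the following properties.*

*(i) For $\mu$ near $\mu_*$, $G$ has a repelling fixed point $q>0$ and is unimodal on $J_0=[\hat q,q]$, with $G''(0)>0$. At $\mu_*$,*

$$G(0)=\hat q,\qquad \beta:=-\frac d{d\mu}\bigl(G(0)-\hat q\bigr)>0.$$

*There are intervals $J_i$ near $c_i$, $1\le i<p$, mapped diffeomorphically onto $J_0$ by $g^{p-i}$. The union $\mathcal L_\mu=J_0\cup\dots\cup J_{p-1}$ is disjoint.*

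*(ii) There are $\mu_k^-<\mu_*<\mu_k^+$ tending to $\mu_*$ such that (W1), (W2) and (E) hold for $g$ at $\mu_k^+$, with $I_0=[c_2,c_1]$. They hold for $G$ at $\mu_k^-$ on an interval $I^-\subset J_0$, with $I_0=[G(0),G^2(0)]$.*

*Proof.* (i) Let $h$ be the left inverse branch of $g$. For $|w|\le1$ and large $\operatorname{Re}\mu$,

$$h^j(w)=w-j\mu+\sum_{i=1}^j\exp h^i(w).$$

Thus $h^{p-2}(w)=w-(p-2)\mu+r(w,\mu)$, where $r$ is holomorphic and $O(\exp(-\operatorname{Re}\mu))$ uniformly in $p$. Put $\phi(s)=\exp s-1-s$. The equation $g^2(s)=h^{p-2}(w)$, which implies $w=G(s)$, reads

$$w+r(w,\mu)=p\mu-1-\phi(s)-\exp(\mu-1-\phi(s)).$$

For $s=w=0$ it has a real solution $\mu_p>\log p$, and $A:=\exp(\mu_p-1)\sim p\mu_p$. Substitute

$$s=2y/A,\qquad w=2y'/A,\qquad \mu=\mu_p+2a/A^2.$$

As $p\to\infty$, the map $G$ becomes $y'=y^2-a+o(1)$, uniformly on bounded complex sets and hence with all derivatives.

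For $y^2-a$, the difference $G(0)-\hat q$ equals $-a+\frac12(1+\sqrt{1+4a})$. It vanishes at $a=2$ with derivative $-2/3$. The implicit function theorem gives $\mu_*$ and $\beta>0$.

The intervals $J_0$, $J_1$ and $J_i$ ($i\ge2$) lie within $o(1)$ of $0$, $\mu-1$ and $-(p-i)\mu$, respectively. So they are disjoint and avoid $\log\mu$. At $\mu_*$ their union is invariant, and $I_*=[c_2,c_1]$.

(ii) Fix $p$ and take $I=[g_{\mu_*}(\mu_*)-1,\mu_*]$. For $\mu$ near $\mu_*$, $g$ maps $I$ into its interior, and a fixed iterate maps $I$ onto $[c_2,c_1]$. Let $P$ be the fixed point of $G$ near $y=-1$, and put $W'=(P,\hat P)$.

Whenever $0$ lands on a repelling cycle, Singer's theorem shows that all cycles repel. Since there are no wandering intervals [14], it follows that

$$\text{every nondegenerate interval has an iterate containing }0.\tag{3}$$

This applies at $\mu_*$, where $G|_{J_0}$ is therefore conjugate to the full tent map.

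We claim that at $\mu_*$ each interval $[q,q+\eta]$ has an iterate with $\log\mu_*$ in its interior. Consider the first iterate containing $0$. One of its endpoints is a point $q_n=g^n(q)$ of the cycle of $q$. This point is not $q$, because $G'(q)>0$. If $q_n=g(q)$, the iterate contains $[0,g(q)]$. Otherwise $q_n<0$, and the next iterate contains $[q,c_1]$. Both cases prove the claim.

We may thus choose a preimage $y_+>q$ of $\log\mu_*$ close to $q$. Its orbit avoids the invariant set $\mathcal L_*$. Choose also a preimage $y_-<q$ of $\hat P$, close to $q$, using the increasing branch of $G$. Both points continue analytically in $\mu$, and their orbits avoid $W'$.

Let $\Lambda=G'(q)$, and let $\ell_\mu$ be the analytic linearizing coordinate at $q$, with $\ell_\mu'(q)=1$. Consider

$$\ell_\mu(G^2(0))=\Lambda(\mu)^{-k}\ell_\mu(y_\pm(\mu)).$$

By (i), the left side vanishes at $\mu_*$ with positive derivative. The right side has sign $\pm$ and tends to zero in $C^1$. So for large $k$ there is a simple root $\mu_k^\pm\to\mu_*$ on the required side.

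At this root the critical orbit never returns to $W'$, and it lands on $\log\mu$ or on $P$. This gives (W1) and (3). Simplicity of the root is (W2).

At $\mu_k^+$, (3) shows that all high iterates of an interval contain $\log\mu$. Applying (3) again, one of them contains $[0,\log\mu]$. The next four iterates contain

$$[\log\mu,c_1],\qquad[c_2,\log\mu],\qquad[0,c_1],\qquad[c_2,c_1].$$

This proves (E).

At $\mu_k^-$, choose the right endpoint of $I^-$ in $(G^2(0),q)$ and its left endpoint slightly below $G(0)$. Then $G$ maps $I^-$ into its interior, and an iterate maps $I^-$ onto $[G(0),G^2(0)]$. The same argument, starting from $[P,0]$, proves (E). ∎

**Lemma 2.** *At $\mu_*$ and at $\mu_k^\pm$, the map $g$ has unique absolutely continuous invariant probability measures $\rho_*$ and $\rho_k^\pm$. As $k\to\infty$, $\rho_k^\pm\to\rho_*$ weakly. Near $0$ their densities converge uniformly to a positive continuous function $\varrho_*$. Their Lyapunov exponents tend to $\lambda_*=\int\log|g'|\,d\rho_*>0$.*

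*Proof.* Let $\omega$ be the period-two point of $G$ near $y=(\sqrt5-1)/2$, and put $W=(\hat\omega,\omega)$. The orbit of $\partial W$ avoids $W$, and the postcritical orbit avoids $W'\supset\overline W$. Hence every branch of every iterate of the first return map to $W$ is onto $W$, and extends diffeomorphically onto $W'$.

The return time $r_W$ satisfies, uniformly for these parameters,

$$\operatorname{Leb}\{s\in W:r_W(s)>n\}\le C\exp(-cn).\tag{4}$$

We recall the standard argument; compare [15, Section 3]. Outside $W$, expansion is uniform for $\mu$ near $\mu_*$ [14, Theorem III.6.4]. Consider the points of $I$ that avoid $W$ for $n$ steps. Apart from two exponentially short end pieces, they form intervals which $g^n$ maps, with bounded distortion, onto intervals with endpoints in the finite orbit of $\partial W$. A definite fraction of each such image enters $W$ in bounded time. The total length therefore decays exponentially. Pulling back through the quadratic critical point at worst halves the rate, which gives (4).

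By the Koebe principle and the theorem on full-branch maps with bounded distortion [14, Chapters IV and V], the return map has a unique invariant density and a positive exponent. The logarithm of this density is Lipschitz, uniformly in the parameter.

Each branch at $\mu_*$ persists for nearby $\mu$. So every uniform limit of these densities is invariant at $\mu_*$, and the densities converge. Spreading them along orbits and using (4) gives the measures and their convergence. They are unique because almost every point enters $W$.

The exponents converge because the only singularity of $\log|g'|$ is at $0$, where the densities are uniformly bounded. ∎

The supports contain $W$ and are forward invariant. Thus $\operatorname{supp}\rho_*=\mathcal L_*$, and (E) gives

$$\operatorname{supp}\rho_k^+=[c_2,c_1]\to I_*,\qquad \operatorname{supp}\rho_k^-=\bigcup_{i=0}^{p-1}g^i\bigl([G(0),G^2(0)]\bigr)\to\mathcal L_*.\tag{5}$$

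### Convergence of SRB measures

The next theorem is not specific to system (1).

**Theorem 2.** *Let $F$ be an entire function of $(s,u)$, real on $\mathbb R^2$. Suppose that $g=F(\cdot,0)$ has property (E) on $I$ and a unique absolutely continuous invariant probability measure $\rho$. Let $T_n$ embed $I\times[-u_0,u_0]$ into its interior. Suppose that on each bounded subset of $\mathbb C^2$ the maps $T_n$ extend holomorphically for large $n$ and converge uniformly to $(F,0)$. If all $T_n$ satisfy (P) with the same $\chi>0$, then any ergodic SRB measures $\nu_n$ of $T_n$ satisfy*

$$\nu_n\to\rho\times\delta_0,\qquad \lambda(\nu_n)\to\int\log|g'|\,d\rho.$$

The idea is to follow a segment and record when its dyadic pieces reach unit size. Shortly after most such times, the distribution of points is uniformly absolutely continuous. If too much time passed between them, one could close up a periodic orbit that violates (P).

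*Proof.* Write $T=T_n$. Rescale $u$ by the square root of the distance from $T$ to $(F,0)$ on a large polydisc. We may then work in $D=I\times[-1,1]$ and assume that, on the complex $2$-neighborhood $V$ of $D$,

$$\|T-(g,0)\|_{C^1}\le b,\qquad|\det DT|\le b,\qquad\|DT\|,\|D^2T\|\le K.$$

Here $K\ge2$ is fixed and $b=b_n\to0$. All constants below are independent of $n$, and $n$ is taken large last.

The exponents of an ergodic hyperbolic measure are limits of exponents of periodic orbits [16]. So $\lambda:=\lambda(\nu_n)\ge\chi$.

By absolute continuity of the stable lamination [17] and Fubini's theorem, there is a unit-speed straight segment $\gamma$ in $D$ with the following property. For a positive-measure set of $x$, the point $\gamma(x)$ lies in the basin of $\nu_n$ and

$$j^{-1}\log|\gamma_j'(x)|\to\lambda,\qquad\text{where }\gamma_j=T^j\circ\gamma.$$

We consider only such $x$.

**Step 1. Scales.** For a small dyadic interval $Q$, let $\tilde Q$ be the concentric complex disc of radius $|Q|$. Let $\tau(Q)$ be the first $j$ with $\operatorname{diam}\gamma_j(\tilde Q)>1$. For $j\le\tau(Q)$, the map $\gamma_j$ is holomorphic on $\tilde Q$ and its image has diameter at most $K$.

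Let $Q_k\ni x$ have length $2^{-k}$, and put $\tau_k=\tau(Q_k)$. This sequence is nondecreasing. Cauchy's estimate gives $|Q_k||\gamma_j'(x)|\le2K$ for $j\le\tau_k$. Together with $\|DT\|\le K$, this yields

$$\limsup\frac{\tau_k}k\le\frac{\log2}\chi<C_0:=\max\Bigl(1,\frac{\log4}\chi\Bigr),\qquad k\le1+\tau_k\log_2K.\tag{6}$$

Call $Q$ *$N$-regular* if $\operatorname{diam}\gamma_{\tau(Q)}(\frac34\tilde Q)\ge K^{-N}$. Since $\tilde Q_{k+1}\subset\frac34\tilde Q_k$,

$$\tau_{k+1}-\tau_k\le N\quad\Longrightarrow\quad Q_k\text{ is }N\text{-regular}.\tag{7}$$

For an $N$-regular $Q$, let $\varphi_Q$ be the first coordinate of $\gamma_{\tau(Q)}$, with $\tilde Q$ rescaled to the unit disc and $Q$ to $[-\frac12,\frac12]$. The second coordinate has modulus at most $b$. So for small $b$, Montel's theorem places $\varphi_Q$ in a compact family of nonconstant holomorphic functions that is independent of $n$. Compactness gives the following facts on $[-\frac12,\frac12]$, uniformly in $Q$:

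- The image of $\varphi_Q$ has length bounded below.
- $\operatorname{Leb}\{|\varphi_Q'|\le2c\}\to0$ as $c\to0$.
- For fixed $j$, $\operatorname{Leb}\{g^j\circ\varphi_Q\in A\}\to0$ as $\operatorname{Leb}A\to0$.

For the last fact, apply the second one to the compact family $g^j\circ\varphi_Q$, whose members have boundedly many critical points in $[-\frac12,\frac12]$.

We also use a form of the strong law of large numbers. Fix $d$. Suppose that in each $Q$ we mark a union of dyadic intervals of length $2^{-d}|Q|$, of total length at most $\omega|Q|$. Then for almost every $x$, the upper frequency of those $k$ for which $x$ is marked in $Q_k$ is at most $\omega$. This follows from the strong law for bounded martingale differences, applied to each residue class of $k$ modulo $d$.

**Step 2. Most scales are good.** Call $k$ *good* if $Q_k$ is $N$-regular and

$$|Q_k|\,|\gamma'_{\tau_k+j}(x)|\ge c\kappa^j\quad\text{for all }j\ge0.\tag{8}$$

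Given $\delta>0$, we choose $N$, then $c$, then $\kappa$ so that for almost every $x$ and all large $k$,

$$\#\{i<k:\ i\text{ is not good}\}\le\delta\tau_k.\tag{9}$$

By (7), at most $\tau_k/N$ of these scales are irregular.

Next, in each regular $Q$ cover $\{|\varphi_Q'|<c\}$ by dyadic intervals of a fixed relative length on which $|\varphi_Q'|\le2c$. By the strong law and (6), for small $c$ at most $\delta\tau_k/4$ regular scales violate (8) with $j=0$.

For any other scale $i$ that is not good, the time $t=\tau_i$ satisfies $|\gamma'_{t+j}(x)|<\kappa^j|\gamma'_t(x)|$ for some $j\ge1$. The numbers

$$\log K-\log\bigl(|\gamma'_{l+1}(x)|/|\gamma'_l(x)|\bigr)$$

are nonnegative, and their long initial averages are at most $\log K$. Their average over $[t,t+j)$ exceeds $|\log\kappa|$. If $\kappa\le K^{-2}$ and $k$ is large, this forces $t+j\le2\tau_k$.

Cover these times $t$, from left to right, by disjoint intervals $[t,t+j)$. This shows that there are at most $2\tau_k\log K/|\log\kappa|$ of them. Each corresponds to at most $1+\log_2(2K/c)$ scales, since $c\le|Q_i||\gamma'_t(x)|\le2K$. Taking $\kappa$ small proves (9).

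**Step 3. Straightening near a good scale.** Let $k$ be large and good. Put

$$\psi_l(\zeta)=\gamma_{\tau_k+l}(x+|Q_k|\zeta),\qquad d_l=|\psi_l'(0)|,$$

and let $\varphi$ be the first coordinate of $\psi_0$.

We have $|\varphi'(0)|\ge c/2$, and $\varphi''$ is bounded near $0$. By (E), the values of $\varphi$ at real points lie within $O(b)$ of $I_0$. Hence $\varphi(0)$ lies in $I_0$, at distance at least some $c'=c'(c,K)>0$ from its endpoints.

For $|\zeta|\le K^{-l-1}/2$, the points $\psi_0(\zeta),\dots,\psi_l(\zeta)$ stay within $1$ of their values at $0$. So Cauchy estimates and (8) give $B=B(K,c,\kappa)\ge4$ such that, on $\Delta_j=\{|\zeta|<B^{-j}\}$, for $j\ge1$ and $0\le l\le j+1$,

$$|\psi_l-\psi_l(0)|\le1,\qquad|\psi_l''|\le B^j,\qquad|\psi_l'-\psi_l'(0)|\le d_l/2,\qquad B^{-j}\le d_l\le B^j.$$

Enlarging $B$, we also have $|\varphi-\varphi(0)|\le c'/2$ and $|\varphi'|\ge c/4$ on $\Delta_1$.

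We construct holomorphic maps $H_j(\zeta,u)=(S_j(\zeta,u),u)$ on $\Delta_j\times\{|u|<1\}$, real at real points, such that $v_j=T^j\circ H_j-\psi_j$ satisfies

$$a_j:=d_j\sup|v_j|\le b^{(j+1)/3}.\tag{10}$$

Take $S_1=\varphi$. Then $|v_1|\le2b$, so (10) holds for $j=1$.

Given $H_j$, let $\mathbf n$ be a real unit normal to $\psi'_{j+1}(0)$. Define holomorphic functions $\alpha_j$ and $\beta_j$ by

$$w:=T^{j+1}\circ H_j-\psi_{j+1}=\alpha_j\psi'_{j+1}(\zeta)+\beta_j\mathbf n.$$

We have $w=DT(\psi_j)v_j+O(|v_j|^2)$, and

$$\det(\psi'_{j+1},DT\,v_j)=\det DT\cdot\det(\psi_j',v_j),\qquad|\det(\psi'_{j+1},\mathbf n)|\ge d_{j+1}/2.$$

Therefore $d_{j+1}|\beta_j|\le3ba_j+B^{Cj}a_j^2$, with $C$ independent of $j$ and $b$. By Cauchy estimates, $\alpha_j$, $\partial_\zeta\alpha_j$ and $\partial_\zeta w$ are at most $B^{Cj}a_j$ for $\zeta\in\frac12\Delta_j$.

Define

$$S_{j+1}(\zeta,u)=S_j(\zeta-\alpha_j(\zeta,u),u).$$

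For $\zeta\in\Delta_{j+1}$ and small $b$, the shifted argument lies in $\frac12\Delta_j$. The shift cancels the tangential part of $w$, and Taylor's formula gives $v_{j+1}=\beta_j\mathbf n+O(B^{Cj}a_j^2)$ with a larger $C$. Hence

$$a_{j+1}\le3ba_j+B^{Cj}a_j^2\le b^{(j+2)/3}$$

for all $j\ge1$ once $b$ is small. This proves (10).

The function $S_j$ takes its values in $\varphi(\Delta_1)$. Its $\zeta$-derivative is a value of $\varphi'$ times the factors $1-\partial_\zeta\alpha_l$, $l<j$. The sum of the bounds for $|\partial_\zeta\alpha_l|$ tends to zero with $b$. Thus, for $|u|\le\frac12$,

$$|S_j-\varphi(0)|\le c'/2,\qquad\|(DH_j)^{-1}\|\le C(c,K).\tag{11}$$

**Step 4. A closing argument.** We claim that there is $M$, independent of $n$, such that every large good $k$ satisfies

$$\tau_{k+i}-\tau_k\le C_0i\quad\text{for all }i\ge M.\tag{12}$$

Suppose not. By (6), there is a largest $i\ge M$ with $r:=\tau_{k+i}-\tau_k>C_0i$. By maximality, $r\le C_0(i+1)$ and $\tau_{k+i+1}-\tau_{k+i}\le C_0$. So $Q_{k+i}$ is $C_0$-regular.

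In the coordinate $\zeta$, the disc $\tilde Q_{k+i}$ becomes a disc $\Delta\ni0$ of radius $2^{-i}$, and $Q_{k+i}$ becomes an interval $Q'$. Put $j=\lfloor(i-1)/\log_2B\rfloor$. For large $M$ we have $1\le j\le r\le C'j$ and $\Delta\subset\Delta_j$, where $C'=C'(B,C_0)$.

By (10), $K^r\sup|v_j|\le b^{1/3}$ for small $b$, uniformly in $i$. For $l<r$, the set $\psi_l(\Delta)$ lies within $1$ of $D$. So the perturbed orbits remain in $V$, and

$$|T^r\circ H_j-\psi_r|\le b^{1/3}\quad\text{on }\Delta\times\{|u|<1\}.\tag{13}$$

By regularity, the first coordinate of $\psi_r$ maps $Q'$ onto an interval whose length is bounded below. By (E), there is a fixed $N_0$ such that $g^{N_0}$ maps every such interval onto $I_0$. Choose $\zeta_\pm\in Q'$ that are sent in this way to the two endpoints of $I_0$.

Consider $T^{r+N_0}\circ H_j-H_j$ on the real rectangle bounded by $\zeta=\zeta_\pm$ and $u=\pm\frac12$. By (11) and (13), its first coordinate has opposite signs on the sides $\zeta=\zeta_\pm$. Its second coordinate has opposite signs on the sides $u=\pm\frac12$. The Poincaré–Miranda theorem gives a point $z=H_j(\zeta,u)$ with $T^{r+N_0}z=z$.

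Cauchy's estimate, together with (11) and (13), gives $\|DT^{r+N_0}(z)\|\le C2^i$, with $C$ independent of $i$ and $M$. But by (P), this norm is at least $\exp(\chi r)\ge4^i$. This is a contradiction if $2^M>C$, and (12) follows.

**Step 5. Passing to the limit.** Enlarge $M$ so that $2^M\ge2K/c$. For small $\delta$, (6) and (9) show that there are infinitely many good scales. Consecutive good scales $k<k'$ define a block of times $[\tau_k,\tau_{k'})$. Call the block *long* if $k'-k>M$, and *short* otherwise.

By (12), a short block has length at most $C_0M$, and a long block has length at most $2C_0(k'-k-1)$. By (9), long blocks occupy asymptotically at most a fraction $2C_0\delta$ of the time up to the end of a block.

Let $A$ be a finite union of open intervals. In each regular $Q$, consider the points whose orbit visits $A\times\mathbb R$ during the $C_0M$ steps starting at $\tau(Q)$. For large $n$, they can be covered by dyadic intervals of a fixed relative length on which some $g^j\circ\varphi_Q$, $j\le C_0M$, lies in a fixed neighborhood of $A$ of measure at most $2\operatorname{Leb}A$.

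By Step 1 and (6), if $\operatorname{Leb}A$ is small enough, visits to $A\times\mathbb R$ during short blocks have frequency at most $\delta$. Since $\gamma(x)$ is in the basin of $\nu_n$,

$$\limsup_n\nu_n(A\times\mathbb R)\le(2C_0+1)\delta.$$

Every weak limit of the $\nu_n$ has the form $\rho'\times\delta_0$ with $\rho'$ invariant under $g$. The last bound shows that $\rho'$ is absolutely continuous. Hence $\rho'=\rho$.

It remains to treat the exponents. The inequality $\lambda\le\int\log(|g'|+b)\,d\nu_n$ gives the required upper limit.

For the lower limit, (8) shows that $|\gamma'_t(x)|$ is multiplied over a block by at least $2^{k'-k}c/(2K)$. For a long block this factor is at least $1$. In a short block, each one-step factor is therefore at least $\vartheta:=cK^{-C_0M}/(2K)$.

The tangent vector has slope $O(b)$ at the start of a block. Because the factors are bounded below, it keeps slope $O(b)$ throughout a short block. Each factor there equals $|g'(s)|+O(b)$, where $s$ is the current first coordinate. Averaging along the orbit gives

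$$\lambda\ge\int\log\max(|g'|,\vartheta/2)\,d\nu_n-2C_0\delta\log K-o(1).$$

Let $n\to\infty$, and then let $\delta\to0$. ∎

### Proof of Theorem 1

Fix a large $k$ and take any sequence $m_n\to\infty$. By Proposition 1 and Cauchy estimates, the families $T_{\mu,m_n}$ converge in $C^3$. Label them by numbers $b_n\downarrow0$ that dominate their $C^3$ distances from the limit.

At $\mu_k^+$, conditions (W1) and (W2) hold by Lemma 1. Condition (W3) holds because $\partial_uF(0,0)=-1$. Theorem WY gives positive-measure parameter sets shrinking to $\mu_k^+$, on which SRB measures exist and (P) holds with a single $\chi$. Take ergodic components of these measures. By Theorem 2, they converge to $\rho_k^+\times\delta_0$, uniformly on these sets, and their exponents converge too.

At $\mu_k^-$, apply the same argument to $T^p$ on a thin trapping rectangle over $I^-$. Its limit is $(g^{p-1}\circ F,0)$, and (W3) holds since $(g^{p-1})'(c_1)\ne0$. Averaging the resulting measures over $p$ iterates gives ergodic SRB measures of $T$ that converge to $\rho_k^-\times\delta_0$, with convergence of exponents.

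The sequence $m_n$ was arbitrary. So, for any prescribed accuracy and all large $m$, there are positive-measure sets on which $\mu$, $\nu$ and $\lambda(\nu)$ approximate their one-dimensional counterparts to that accuracy.

The supports converge as well. Property (E) confines them to shrinking neighborhoods of $\operatorname{supp}\rho_k^\pm\times\{0\}$, and weak convergence makes them asymptotically dense there. Lemma 2 and (5) now give (a), (b) and (c), provided the accuracy tends to zero with $k$.

For (d), put $\rho=\rho_k^+$, $\mathcal L=\mathcal L_{\mu_k^+}$ and $\varepsilon=\mu_k^+-\mu_*$. The points of $\mathcal L$ whose $g$-image leaves $\mathcal L$ form the interval

$$H=\{s\in J_0:G(s)<\hat q\}.$$

By Lemmas 1 and 2,

$$|H|\sim2\sqrt{2\beta\varepsilon/G''(0)},\qquad\rho(H)\sim\varrho_*(0)|H|.$$

For $s\in H$, let $t(s)$ be the duration of the turbulent phase that follows. The point $G^2(s)$ lies outside $J_0$, within $O(\varepsilon)$ of $q$. Its orbit follows the cycle of $q$ on the outer side of the bands for at least $c\log(1/\varepsilon)$ steps. Hence $t(s)\ge c\log(1/\varepsilon)$.

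On the other hand, $t(s)\le r_W(s)$. So (4) gives

$$\int_Ht\,d\rho\le C\sum_{n\ge0}\min\bigl(|H|,\exp(-cn)\bigr)\le C'|H|\log(1/\varepsilon).$$

By Kac's formula, $1-\rho(\mathcal L)=\int_Ht\,d\rho$. Therefore

$$\frac{\rho(\mathcal L)}{\rho(H)}\sim\frac{C_*}{\sqrt\varepsilon},\qquad\frac{1-\rho(\mathcal L)}{\rho(H)}\asymp\log\frac1\varepsilon,\qquad C_*=\frac1{2\varrho_*(0)}\sqrt{\frac{G''(0)}{2\beta}},\tag{14}$$

where $C_*$ is evaluated at $\mu_*$.

Now take a trajectory in the basin of $\nu$, keep $k$ fixed, and let $m\to\infty$ and the accuracy tend to zero. The measure $\rho$ has no atoms. So the upper and lower frequencies of laminar returns tend to $\rho(\mathcal L)$, and those of exits from the bands tend to $\rho(H)>0$.

Each exit ends one laminar phase and starts one turbulent phase. Hence the phases alternate infinitely often, and their mean durations tend to the two ratios in (14). Choosing the accuracy small enough and $m_k$ large enough for each $k$ proves (d).

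For (e), take the saddle cycle that continues the cycle of $(P,0)$. The unstable manifold of its point near $(P,0)$ projects onto an interval $Y$ of the $s$-axis. By continuity of local unstable manifolds, $Y$ contains a fixed neighborhood of $P$. At $\mu_*$, a finite iterate of $G$ maps that neighborhood onto $J_0$.

Fix a small $\eta'>0$, and let $\mu$ be close to $\mu_*$ and $m$ large. If $Y$ lies in the $\eta'$-neighborhood of $J_0$, then $\Omega_\mu$ is $\eta$-close to $\mathcal L_*\times\{0\}$.

Otherwise $Y$ contains $[q,q+\eta']$ or $[\hat q-\eta',\hat q]$. By the proof of Lemma 1, a fixed iterate of $g_{\mu_*}$ maps either interval onto $I_*$. Since $\Omega_\mu$ is invariant and lies near $I_*\times\{0\}$, it is then $\eta$-close to that set.

The first case holds at $\mu_k^-$ because of the trapping rectangle. The second holds at $\mu_k^+$ by (E). So $[\mu_k^-,\mu_k^+]$ is the required interval for large $k$. ∎

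## Conclusions

Generalized intermittency occurs in the Rössler system for every $f>0$. A banded chaotic attractor is replaced by a much larger one, typical trajectories switch phases infinitely often, and the laminar phase carries the statistics of the old attractor. Both mean durations obey explicit scaling laws. Along the parameter sets constructed here, the size of the attractor jumps but the maximal Lyapunov exponent does not.

The results are asymptotic. The thresholds $m_k$ are not explicit, $e$ is small, and the scaling laws are obtained by taking $m$ large before letting $\mu$ approach $\mu_*$. The particular values computed in [2], such as $e=f=0.2$ and $m\approx5.585$, are not covered.
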